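\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\def\av{\mathbb{E}}
\def\e{\mathrm{e}}

\begin{document}

\title{Device-independent key distribution\\
secure against adversaries with long-term memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The security of device-independent key distribution can be based on the no-signalling principle instead of quantum theory. With one reusable device per party, however, positive key rates have been known only when the eavesdropper measures her system before the public discussion. We determine how far this assumption can be relaxed. We let the eavesdropper keep a quantum or supra-quantum memory of any size and lifetime, and bound only the number $N$ of measurements she can choose from. We give a composably secure $n$-round protocol, based on an arbitrary Bell inequality. For $N=2^{2^{\mu n}}$, its rate is the Shannon-entropy rate against an adversary with no memory, minus $\mu$. We also prove an upper bound with the same dependence on $\mu$, valid for all two-device protocols. For the noiseless quantum CHSH correlations the bounds meet, and the secret key capacity against no-signalling adversaries is $\max\{0,\sqrt2-1-\mu\}$. Without a restriction on the memory, no two-device protocol has a positive rate against such adversaries.
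\end{abstract}

\section{Introduction}

Two parties whose data violate a Bell inequality can generate a secret key without trusting the devices that produced the data \cite{Ekert,acinprl}. They need not even trust quantum theory, as long as the eavesdropper obeys the no-signalling principle \cite{BHK}. In practice, Alice and Bob each use one device many times, and a security proof has to allow the devices to remember earlier rounds.

Pironio, Masanes, Leverrier and Ac\'{\i}n gave such a proof for arbitrary Bell inequalities, against both quantum and no-signalling adversaries \cite{PMLA}. Their key rate is $-\log\tau(I)-H(A|B)$, where $\tau(I)$ bounds the probability of guessing an output at Bell value $I$. They assume that the eavesdropper, Eve, has no long-term memory for non-classical information, and they ask whether this can be avoided. (The journal version is formulated for a bounded quantum memory.)

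For quantum adversaries the assumption has since been removed \cite{VV}. Entropy accumulation gives the rates known for collective attacks \cite{EAT}, and a recent sampling technique covers further protocols \cite{SR}. For adversaries with classical information, probability estimation replaces $-\log\tau$ by a Shannon entropy, which is optimal for randomness generation \cite{KZB}.

For no-signalling adversaries the question has remained open. The noise-tolerant proofs that allow Eve a memory need a separate pair of devices for each round \cite{masanes,HRW}. The two-device protocol of \cite{BCK12} has zero rate and tolerates no noise. On the negative side, every hash function of $n$ outputs can be biased by $\Omega(1/n)$ \cite{AT}, and a constant bias is known for linear functions and for majority \cite{SW}. These attacks leave room for a secure protocol.

Here we give a security proof in which Eve keeps her memory. She may measure it after seeing all public messages, and even the key. We only assume that she has at most $N$ measurements to choose from, so that \cite{PMLA} is the case $N=1$. We obtain the following.
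\begin{enumerate}
\item[(i)] The memory costs about $\log\log N$ bits of key (Theorem 1). For any $N=2^{2^{o(n)}}$, the full Shannon-entropy rate is achieved. For the CHSH inequality this exceeds the rate of \cite{PMLA}, and in the quantum case it also exceeds the rate that entropy accumulation gives against unrestricted memories.
\item[(ii)] Against no-signalling adversaries, a matching loss appears in an upper bound on all two-device protocols (Theorem 2). The bounds coincide for the noiseless CHSH correlations. With an unrestricted memory the rate is zero, whatever correlations the honest devices produce.
\item[(iii)] With an unrestricted memory, every one-bit hash function of the outputs of noisy boxes can be given a constant bias (Theorem 3). This settles the question left open in \cite{AT,SW}.
\end{enumerate}

Several ingredients come from earlier work. Hash functions with high independence were combined with a union bound by Trevisan and Vadhan for samplable sources \cite{TV}, and by Liu for local measurements on isolated qubits \cite{Liu}. Masanes used fully random functions against no-signalling adversaries \cite{masanes}. Our entropy estimate is a martingale argument in the line of \cite{RND,PMLA,KZB}. The new difficulty is that such an estimate fails with some probability for each measurement, and Eve can select her measurement so as to aim at the failures. We prevent this by keeping almost all inputs secret, and by a hashing lemma that uses no-signalling to control the failures of all measurements together. Theorem 2 builds on attacks of Barrett, Colbeck and Kent against particular protocols. These use non-local boxes shared with Eve \cite{BCK12,vD}, or leak information through an abort \cite{BCK13}.

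We first recall how a Bell violation bounds entropy, then describe the protocol and its key rate. The security proof follows, and after it the two negative results.

\section{Nonlocality and randomness}

In one round, the devices receive inputs $X,Y$ and return outputs $A,B$, from alphabets of sizes $\lambda_X,\lambda_Y,\lambda_A,\lambda_B$. Their behaviour $P(a,b|x,y)$ belongs to a set ${\cal S}$, which is either the quantum set or the no-signalling set. A Bell expression is a linear function
\begin{equation}
I[P]=\sum_{a,b,x,y}\beta(a,b,x,y)\,P(a,b|x,y)\ .
\end{equation}
Alice turns $A$ into a raw-key symbol $R$, from an alphabet of size $\lambda_R$, by a fixed and possibly random map. The basic choice is $R=A$. We fix a continuous, convex, non-decreasing function $f$ on $(-\infty,\sup_{\cal S}I]$ such that
\begin{equation}\label{f}
H(R|X=0)_P\ \geq\ f(I[P])\quad\mbox{for all }P\in{\cal S}\ .
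\end{equation}
Here $H$ is the Shannon entropy and logarithms are in base 2. The function $-\log\tau$ of \cite{PMLA} is always an admissible choice when $R=A$, but it is usually not the best.

For the CHSH inequality we give Bob an extra input $0$ for key generation, and write $I=\langle A_0B_1\rangle+\langle A_0B_2\rangle+\langle A_1B_1\rangle-\langle A_1B_2\rangle$. With $R=A$ one can take (see Appendix)
\begin{equation}\label{fchsh}
f_{\rm QM}(I)=\frac{I-2}{2\sqrt2-2}\ ,\qquad f_{\rm NS}(I)=\frac I2-1\ .
\end{equation}

\section{Description of the protocol}

The protocol depends on the number of rounds $n$, the bound $N$, a threshold $I_0\leq\sup_{\cal S}I$, a message length $n_C$, and two numbers $q,\delta\in(0,1)$. Alice and Bob have private randomness and an authenticated public channel. We set $\lambda=\lambda_A\lambda_B\lambda_X\lambda_Y$ and
\begin{equation}\label{par}
\eta_0=\max\left\{\frac{\lambda_X\lambda_Y}{q^2}\max|\beta|,\ \log(\lambda_R+2)\right\},\qquad
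\zeta=\frac{\delta^2}{2\eta_0^2}\ ,\qquad
m=\left\lfloor\frac{n\zeta}{1+\ln\lambda}\right\rfloor .
\end{equation}
Let $t$ be the smallest even integer with $t\geq\log(2N)$. The key length is
\begin{equation}\label{nK}
n_K=\big\lfloor n(1-q)f(I_0-2\delta)-n_C-\log t-4n\delta\big\rfloor\ .
\end{equation}
We assume that $m$ and $n_K$ are positive.

\begin{enumerate}
\item {\bf Measurements.} In each round $i$, each party independently uses input $0$ with probability $1-q$, and a uniformly random input otherwise. Let $\pi(x,y)$ be the resulting distribution. The score of round $i$ is $\eta_i=\beta(A_i,B_i,X_i,Y_i)/\pi(X_i,Y_i)$, so $|\eta_i|\leq\eta_0$. Alice's raw key is $R^n=(R_1,\ldots,R_n)$. No round is discarded.

\item {\bf Estimation.} Alice announces a list ${\cal E}$ of $m$ rounds, drawn independently and uniformly. The parties publish their inputs and outputs $D$ for these rounds only. They compute the average score $I_{\rm est}$ over the list, and abort if $I_{\rm est}<I_0$.

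\item {\bf Error correction.} Alice announces a $t$-wise independent random function $F$ from raw keys to strings of $\ell=n_C+n_K$ bits. This means that its values at any $t$ or fewer distinct points are independent and uniform. A random polynomial of degree less than $t$ over a large enough binary field, truncated to $\ell$ bits, has this property. She also announces the first $n_C$ bits $C$ of $F(R^n)$. Bob has a set ${\cal L}$ of at most $2^{n_C-n\delta}$ candidates for $R^n$, determined by his inputs and outputs. If exactly one candidate is consistent with $C$, he adopts it. Otherwise he announces an abort.

\item {\bf Privacy amplification.} Alice's key $K_A$ consists of the last $n_K$ bits of $F(R^n)$. Bob computes $K_B$ in the same way from his candidate.
\end{enumerate}

In contrast with \cite{PMLA}, the inputs outside ${\cal E}$ are never revealed. Rounds with mismatched inputs are treated as errors.

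\section{Security and efficiency}

Eve builds the devices, which do not send her messages and are not reused after the protocol. She holds an arbitrary classical variable $E$, which includes the results of anything she measures before the public discussion. She also holds a memory with measurements $z\in\{1,\ldots,N\}$, each with any number of outcomes $o$. For each value of $E$, the joint behaviour satisfies two conditions.
\begin{enumerate}
\item[(A)] The marginal $\sum_oP(a^n,b^n,o|x^n,y^n,z)$ does not depend on $z$.
\item[(B)] $P(a^n,b^n,o|x^n,y^n,z)=P(o|z)\prod_{i=1}^nP_i(a_i,b_i|x_i,y_i)$, where $P_i\in{\cal S}$ may depend on $z$, $o$ and all earlier inputs and outputs.
\end{enumerate}
Condition (A) says that Eve cannot signal through her choice of measurement. Condition (B) is the usual description of devices with memory. It even allows them to communicate between rounds.

Let $\theta$ denote the public transcript. We use the composable secrecy criterion of \cite{masanes,BCK12},
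\begin{equation}\label{Delta}
\Delta=\frac12\,\av_E\sum_{\theta\ {\rm accepted}}\ \sum_k\ \max_z\sum_o\Big|P(\theta,k,o|z)-2^{-n_K}P(\theta,o|z)\Big|\ ,
\end{equation}
where $k$ is the value of $K_A$. The best probability of telling the real key from an ideal one is $(1+\Delta)/2$. The maximum is inside the sums, so $z$ may be any function of $E$, the transcript and the key. This is stronger than a bound on accessible information, which does not imply composable security \cite{KRBM}. Theorem 1 below states that
\begin{equation}\label{main}
\Delta\leq18\,\e^{-m\zeta}\ ,\qquad \Pr\{\mbox{accept},\,K_A\neq K_B\}\leq2^{-n\delta}\ .
\end{equation}

Two examples show what a bound on $N$ means. First, suppose that the memory has $n_E$ subsystems, and that Eve's delayed measurement, including any feed-forward, is a circuit of $s$ gates from a finite set. Then $\log N=O(s\log(s+n_E))$. The cost $\log t$ in (\ref{nK}) is negligible even if $s$ and $n_E$ are as large as $2^{o(n)}$. The classical computation used to select the circuit and to process its result is unlimited.

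Second, suppose that all measurements are allowed, but that the states of the memory span a real vector space of dimension $d_E$. The maximum in (\ref{Delta}) is then a seminorm on this space. It is the supremum of the functionals obtained by adding the outcome probabilities of one measurement with signs $\pm1$. By the standard volume bound, these functionals contain a $1/2$-net for the dual norm with at most $5^{d_E}$ elements. Restricting Eve to this net reduces $\Delta$ by at most a factor 2, so we may take $N=5^{d_E}$. A memory of $n_E$ qubits ($d_E=4^{n_E}$), or of $n_E$ binary no-signalling boxes with arbitrary wirings ($d_E=3^{n_E}$), thus costs $O(n_E)$ bits of key.

We turn to the efficiency. Let the honest devices repeat independently a behaviour with Bell value $I$. Choose $I_0=I-2\delta$ and $n_C=\lceil nH(R|B,Y)+2n\delta\rceil$, and let ${\cal L}$ be the set of strings whose honest probability, given Bob's data, is at least $2^{-n(H(R|B,Y)+\delta)}$. Take $q=\delta=n^{-1/16}$. Then $m\zeta$ grows as $n^{1/4}$, so the errors (\ref{main}) vanish. The abort probability also vanishes, by Hoeffding's inequality for step 2, and by Chebyshev's inequality and pairwise independence for step 3. For $N=2^{2^{\mu n}}$ we find
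\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{n_K}{n}\ =\ f(I)-H(R|B)-\mu\ ,
\end{equation}
where $H(R|B)$ refers to the inputs $x=y=0$. Any smaller rate is reached with constant $q,\delta$, and hence with errors exponentially small in $n$.

For the usual CHSH measurements on a maximally entangled state of visibility $\nu$, we have $I=2\sqrt2\,\nu$ and an error rate $Q=(1-\nu)/2$. With $h_2$ the binary entropy, the rates are
\begin{equation}\label{chshrates}
r_{\rm QM}=\frac{\sqrt2\,\nu-1}{\sqrt2-1}-h_2(Q)-\mu\ ,\qquad r_{\rm NS}=\sqrt2\,\nu-1-h_2(Q)-\mu\ .
\end{equation}
If Alice adds noise to her raw key, the rate at $\mu=0$ can be made positive whenever $\nu^2>2/3$ in the quantum case, and whenever $\nu^2+\sqrt2\,\nu>2$ in the no-signalling case (see Appendix). Table~\ref{tab} lists the resulting thresholds.

\begin{table}[h]
\centering
\begin{tabular}{llccc}
\hline
Adversary & Raw key & $N=1$ \cite{PMLA} & Unrestricted & $N=2^{2^{o(n)}}$ (this work)\\
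\hline
quantum & $R=A$ & 5.2\% & 7.1\% \cite{EAT} & 8.5\%\\
quantum & added noise & -- & 8.1\% \cite{WAP} & 9.2\%\\
no-signalling & $R=A$ & 3.9\% & zero rate & 4.8\%\\
no-signalling & added noise & -- & zero rate & 6.3\%\\
\hline
\end{tabular}
\caption{Largest tolerated error rate $Q$, rounded, for two-device CHSH protocols with one key basis. The entries ``zero rate'' follow from Theorem 2.}\label{tab}
\end{table}

At $\mu=0$, the no-signalling values equal those obtained in \cite{AMP} for individual attacks, and the entropies are those available against classical side information \cite{KZB}. What is new is that they survive a long-term memory. The quantum comparison is within one family of protocols, since other families tolerate more noise \cite{MPW}.

\section{Proof}

The proof rests on three lemmas. All bounds are uniform in the value of $E$, which we fix and omit. Define
\begin{equation}
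I_{\rm all}=\frac1n\sum_{i=1}^n\eta_i\ ,\qquad h=n(1-q)f(I_0-2\delta)-2n\delta\ .
\end{equation}
Nobody learns $I_{\rm all}$, but it is a function of Alice's and Bob's data alone. We will often use $2^{-n\delta}\leq\e^{-n\zeta}$, which follows from $\zeta\leq\delta/2$.

\bigskip\noindent{\bf Lemma 1.} $\Pr\{I_{\rm est}\geq I_0,\ I_{\rm all}<I_0-\delta\}\leq\e^{-m\zeta}$.

\bigskip\noindent{\em Proof.} Given the data of all rounds, $I_{\rm est}$ is an average of $m$ independent variables in $[-\eta_0,\eta_0]$ with mean $I_{\rm all}$. The claim is Hoeffding's inequality \cite{Hoeffding}. \hfill$\square$

\bigskip
The event in Lemma 1 does not involve Eve's memory. The next event does, but it is much less likely, because it concerns all $n$ rounds.

\bigskip\noindent{\bf Lemma 2.} For every $z$ and $o$,
\begin{equation}
\Pr\left\{I_{\rm all}\geq I_0-\delta,\ P(R^n|z,o)>2^{-h}\ \big|\ z,o\right\}\ \leq\ 3\,\e^{-n\zeta}\ .
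\end{equation}

\noindent{\em Proof.} All probabilities are conditioned on $(z,o)$. Let $T_i=(X_i,Y_i,A_i,B_i,R_i)$, and let $p_i$ be the distribution of $R_i$ given $T^{i-1}=(T_1,\ldots,T_{i-1})$. By (B), (\ref{f}), and the fact that conditioning on $X_i$ does not increase entropy,
\begin{equation}\label{round}
\av[\eta_i|T^{i-1}]=I[P_i]\ ,\qquad H(p_i)\geq(1-q)f(I[P_i])\ .
\end{equation}
Set $L_i=-\log p_i(R_i)$ and $\bar I=\frac1n\sum_iI[P_i]$. We claim that each of the inequalities
\begin{equation}\label{three}
\bar I\geq I_{\rm all}-\delta\ ,\qquad \sum_iL_i\geq\sum_iH(p_i)-n\delta\ ,\qquad -\log P(R^n)\geq\sum_iL_i-n\delta
\end{equation}
fails with probability at most $\e^{-n\zeta}$. For the first, this is the Azuma--Hoeffding inequality \cite{Hoeffding}.

For the second, the concavity of $\log^2$ on $[3,\infty)$ gives
\[
\av[L_i^2|T^{i-1}]\leq\sum_rp_i(r)\log^2\!\big(2+1/p_i(r)\big)\leq\log^2(2+\lambda_R)\leq\eta_0^2\ .
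\]
Since $\e^{-y}\leq1-y+y^2/2$ for $y\geq0$, we get $\av[\e^{-s(L_i-H(p_i))}|T^{i-1}]\leq\e^{s^2\eta_0^2/2}$ for $s\geq0$. We iterate over $i$ and apply Markov's inequality with $s=\delta/\eta_0^2$.

For the third, write $P(R^n)/\prod_ip_i(R_i)=\prod_iP(R_i|R^{i-1})/p_i(R_i)$. Given $T^{i-1}$, the $i$th factor has mean at most 1. The product therefore exceeds $2^{n\delta}$ with probability at most $2^{-n\delta}$.

If (\ref{three}) holds and $I_{\rm all}\geq I_0-\delta$, then (\ref{round}) and the convexity and monotonicity of $f$ give $-\log P(R^n)\geq n(1-q)f(\bar I)-2n\delta\geq h$. \hfill$\square$

\bigskip
The third lemma replaces the leftover hash lemma. It needs an entropy bound only for each measurement separately, although the measurement may be chosen after seeing the hash function and its value.

\bigskip\noindent{\bf Lemma 3.} For $z\in\{1,\ldots,N\}$, let $\sigma(o|z)$ be a probability distribution, and let $P(r,o|z)\geq0$ satisfy $\sum_rP(r,o|z)\leq\sigma(o|z)$. Suppose that $P(r)=\sum_oP(r,o|z)$ does not depend on $z$, and that
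\begin{equation}\label{smooth}
\sum_{r,o}\max\left\{0,\ P(r,o|z)-2^{-h}\sigma(o|z)\right\}\leq\epsilon\quad\mbox{for all }z\ .
\end{equation}
Let $F$ be a $t$-wise independent function with values in $\{0,1\}^\ell$, where $t\geq\log(2N)$ is even, and suppose that $\rho=\sqrt{t\,2^{\ell-h}}\leq1$. Then
\begin{equation}\label{hash}
\av_F\sum_{j\in\{0,1\}^\ell}\max_z\sum_o\left|\sum_r\big(\mathbf 1_{F(r)=j}-2^{-\ell}\big)P(r,o|z)\right|\ \leq\ 4\epsilon+4\rho\ .
\end{equation}

\noindent{\em Proof.} Fix $j$ and write $X[g]=\sum_r(\mathbf 1_{F(r)=j}-2^{-\ell})g(r)$. We start with a moment bound of a standard type \cite{BR}. If $0\leq g\leq2^{-h}$ and $\sum_rg(r)\leq1$, then
\begin{equation}\label{moment}
\|X[g]\|_t:=\big(\av\,X[g]^t\big)^{1/t}\leq2^{1/t}\,2^{-\ell}\rho\ .
\end{equation}
Indeed, the $t$th moment is the same as for a fully random $F$. For such an $F$ and $0<s\leq2^h$, the inequality $\e^y\leq1+y+y^2$ for $|y|\leq1$ gives $\av\,\e^{\pm sX[g]}\leq\exp(s^22^{-h-\ell})$. We combine this with $x^t\leq(t/\e s)^t(\e^{sx}+\e^{-sx})$ and take $s=\rho\,2^h$. This yields $\av\,X[g]^t\leq2(t/s)^t$, which is (\ref{moment}).

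If $N$ random variables $Y_z$ each obey the bound (\ref{moment}), then
\begin{equation}\label{max}
\av\max_z|Y_z|\leq\Big(\sum_z\av\,Y_z^t\Big)^{1/t}\leq(2N)^{1/t}\,2^{-\ell}\rho\leq2^{1-\ell}\rho\ .
\end{equation}

Now split $P(r,o|z)=G_z(r,o)+B_z(r,o)$, where $G_z(r,o)=\min\{P(r,o|z),2^{-h}\sigma(o|z)\}$. The bound (\ref{moment}) applies to each function $G_z(\cdot,o)/\sigma(o|z)$. By Minkowski's inequality it also applies to $Y_z=\sum_o|X[G_z(\cdot,o)]|$. By (\ref{max}), the part $G_z$ contributes at most $2\rho$ to (\ref{hash}) after summing over $j$.

For the other part, let $B_z(r)=\sum_oB_z(r,o)$ and $g_z(r)=\min\{B_z(r),2^{-h}\}$. Both have total weight at most $\epsilon$. Since $P(r)$ is independent of $z$, we have $B_z(r)\leq P(r)\leq2^{-h}+B_1(r)$, and hence
\[
B_z(r)\leq B_1(r)+g_z(r)\ .
\]
All the large values of all the $B_z$ are thus dominated by the single function $B_1$. It follows that
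\begin{eqnarray*}
\sum_o|X[B_z(\cdot,o)]|&\leq&\sum_r\big(\mathbf 1_{F(r)=j}+2^{-\ell}\big)B_z(r)\\
&\leq&\sum_r\big(\mathbf 1_{F(r)=j}+2^{-\ell}\big)B_1(r)+2^{1-\ell}\epsilon+X[g_z]\ .
\end{eqnarray*}
The first term is independent of $z$ and has mean at most $2^{1-\ell}\epsilon$. The last is controlled by (\ref{max}). Summing over $j$, this part contributes at most $4\epsilon+2\rho$. \hfill$\square$

\bigskip\noindent{\bf Theorem 1.} Against every adversary with at most $N$ measurements satisfying (A) and (B), the protocol obeys the bounds (\ref{main}).

\bigskip\noindent{\em Proof.} By pairwise independence, the probability that some wrong candidate in ${\cal L}$ is consistent with $C$ is at most $|{\cal L}|2^{-n_C}\leq2^{-n\delta}$. Outside this event, Bob accepts in step 3 exactly when $R^n\in{\cal L}$, and then $K_B=K_A$. This proves the second bound.

Consider the event
\[
\Omega=\{I_{\rm est}\geq I_0,\ I_{\rm all}\geq I_0-\delta,\ R^n\in{\cal L}\}\ ,
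\]
which does not involve $F$. By the previous paragraph and Lemma 1, it differs from acceptance on an event of probability at most $2\e^{-m\zeta}$. By (A), the probability of this event jointly with any $(\theta,k)$ is independent of $z$. Replacing acceptance by $\Omega$ in (\ref{Delta}) therefore changes $\Delta$ by at most $2\e^{-m\zeta}$.

Fix the list ${\cal E}$, which is independent of the devices and of Eve's memory. For each of the at most $\lambda^m$ values $d$ of the published data, define
\[
P_d(r,o|z)=\Pr\{R^n=r,\ D=d,\ \Omega,\ o\ |\ z\}\ .
\]
Let $\Gamma_d$ be the left-hand side of (\ref{hash}) for $P_d$. It measures the distance between the real pair $(C,K_A)$ and a uniform pair. The same bound holds for the distance between a uniform pair and the real $C$ with an ideal key, because $C$ is part of the hash value. The triangle inequality then gives
\[
\Delta\leq2\e^{-m\zeta}+\av_{\cal E}\sum_d\Gamma_d\ .
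\]

We apply Lemma 3 with $\sigma(o|z)=P(o|z)$. The marginal of $P_d$ is independent of $z$ by (A). Since $P_d(r,o|z)\leq P(r|z,o)P(o|z)$, only the pairs with $P(r|z,o)>2^{-h}$ contribute to (\ref{smooth}). Since $\Omega$ implies $I_{\rm all}\geq I_0-\delta$, Lemma 2 gives $\epsilon=3\e^{-n\zeta}$. By (\ref{nK}), $\ell\leq h-\log t-2n\delta$, so $\rho\leq2^{-n\delta}\leq\e^{-n\zeta}$. Hence $\Gamma_d\leq16\,\e^{-n\zeta}$. Finally, (\ref{par}) implies $\lambda^m\e^{-n\zeta}\leq\e^{-m}\leq\e^{-m\zeta}$, and so $\Delta\leq18\,\e^{-m\zeta}$. \hfill$\square$

\section{Optimality}

In this section ${\cal S}$ is the no-signalling set. We consider any protocol that uses private randomness, two-way public communication and $n$ rounds of one pair of devices, with no pre-shared secret. The inputs may be adaptive and may stay secret. We only ask that both inputs of a round be entered before its outputs are read. The protocol ends with a public abort or with keys of length $n_K$.

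Write the honest behaviour as a finite mixture $P=\sum_ep(e)P_e$ of no-signalling behaviours, and set
\begin{equation}\label{J}
J=\max_{x,y}\ \sum_{e,a,b}p(e)P_e(a,b|x,y)\log\frac{P_e(a,b|x,y)}{P_e(a|x)P_e(b|y)}\ .
\end{equation}
Conditional mutual informations of this kind bound the key rate against an adversary with no memory \cite{MW}. We show that a memory lowers the bound by $\mu$.

\bigskip\noindent{\bf Theorem 2.} Let $\mu>0$, and consider a sequence of protocols whose abort probability on $P^{\otimes n}$ tends to zero. Suppose that $\Delta$ and $\Pr\{\mbox{accept},\,K_A\neq K_B\}$ tend to zero, uniformly over no-signalling adversaries with $N\leq2^{2^{\mu n}}$. Then
\begin{equation}
\limsup_{n\to\infty}\frac{n_K}{n}\ \leq\ \max\{0,J-\mu\}\ .
\end{equation}

The idea is as follows. Alice's device stops behaving honestly at one of two nearby times. If this choice affects the probability of an abort, the device has a channel to Eve. With a suitable shared box, one bit on this channel lets Eve test a guess for the key. So the choice cannot affect the abort, and by moving the stopping time back to zero we reach a contradiction.

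Suppose that $n_K\geq rn$ along a subsequence, with $r>\max\{0,J-\mu\}$. Fix $0<\gamma<\min\{r,\mu\}$ such that $J-r+4\gamma<\mu$, and let $L=\lfloor2^{(\mu-\gamma)n}\rfloor$. For $0\leq s\leq n$, let ${\cal H}_s$ be the following strategy, in which Eve has no memory. She draws $E=(E_1,\ldots,E_n)$ from $p^{\otimes n}$ and supplies the boxes $P_{E_i}$. Alice's device uses its boxes up to round $s$ and outputs a fixed symbol afterwards. Let $V$ and $W$ be Alice's and Bob's inputs and outputs in the first $s$ rounds, and let $U$ consist of $E$ and the transcript. All terms $o(1)$ below are uniform in $s$.

\bigskip\noindent{\bf Lemma 4.} For each $s$, Eve can use private coins to define sets $G^s_{u,k}$ of values of $V$ with the following properties.
\begin{enumerate}
\item[(a)] For each value of $E$, all sets that can occur lie in a fixed family of size $2^{O(nL)}$.
\item[(b)] For all $u$ and $v$, and for uniformly random $k$, $\Pr\{v\in G^s_{u,k}\}\leq2^{-\gamma n}$.
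\item[(c)] Under ${\cal H}_s$, $\Pr\{\mbox{accept},\ V\notin G^s_{U,K_A}\}=o(1)$.
\end{enumerate}

\noindent{\em Proof.} We work under ${\cal H}_s$. Each action is local to one party, and the boxes after round $s$ are uncorrelated. Hence
\begin{equation}\label{fact}
P(u,v,w,k_A,k_B)=\Pi_e(v,w)\,\alpha_u(v,k_A)\,\alpha'_u(w,k_B)\ ,\qquad\Pi_e(v,w)=\prod_{i\leq s}P_{e_i}(a_i,b_i|x_i,y_i)\ ,
\end{equation}
for non-negative functions $\alpha,\alpha'$ determined by the protocol.

{\em The key is nearly a function of each record.} Given $(U,W)$, the keys $K_A$ and $K_B$ are independent. The most likely value $\kappa'_u(w)$ of $K_A$ is therefore at least as good a guess for $K_A$ as $K_B$ is. Given $(U,V)$, the key $K_A$ is independent of $W$. The most likely value $\kappa_u(v)$ of $\kappa'_u(W)$ is therefore at least as good a guess for $\kappa'_u(W)$ as $K_A$ is. So, except with probability $o(1)$, acceptance implies $K_A=\kappa_U(V)=\kappa'_U(W)$.

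{\em The records have limited correlation.} We claim that, with probability $1-o(1)$,
\begin{equation}\label{dens}
P(W|U,V)\leq2^{n(J+\gamma)}P(W|U)\ .
\end{equation}
Let $\tilde P$ describe the run in which each box is replaced by the product of its marginals. By (\ref{fact}), $V$ and $W$ are independent given $U$ under $\tilde P$, so
\[
\frac{P(w|u,v)}{P(w|u)}=\prod_{i\leq s}\frac{P_{e_i}(a_i,b_i|x_i,y_i)}{P_{e_i}(a_i|x_i)P_{e_i}(b_i|y_i)}\ \cdot\ \frac{\tilde P(u)}{P(u)}\cdot\frac{\tilde P(v|u)}{P(v|u)}\cdot\frac{\tilde P(w|u)}{P(w|u)}\ .
\]
Each of the last three factors has mean at most 1, and exceeds $2^{\gamma n/4}$ with probability $o(1)$. The logarithm of the product over $i$ is a sum of bounded terms. Each has conditional mean at most $J$, because $E_i$ is independent of the earlier rounds and of $X_i,Y_i$. By the Azuma--Hoeffding inequality, the sum exceeds $n(J+\gamma/4)$ with probability $o(1)$. This proves (\ref{dens}).

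{\em Construction.} If $u$ is an abort or has probability zero, all sets are empty. Otherwise Eve keeps each $w$ independently with probability $p_w=\min\{1,2^{n(J+2\gamma)}P(w|u)\}$. With $\alpha'_u(w)=\sum_{k_B}\alpha'_u(w,k_B)$, she defines
\[
\Sigma_k(v)=\sum_{w\ {\rm kept}:\ \kappa'_u(w)=k}\frac{\Pi_e(v,w)\,\alpha'_u(w)}{p_w}\ .
\]
She draws $M=\lceil2^{\gamma n}\rceil$ independent uniform keys $k_1,\ldots,k_M$ and sets
\[
G^s_{u,k}=\Big\{v\ :\ \Sigma_k(v)>\sum_{j=1}^M\Sigma_{k_j}(v)\Big\}\ .
\]
If more than $L$ kept values $w$ appear in this condition, she uses the empty set instead.

{\em Property (a).} Each set has the form $\{v:\sum_{w\in{\cal W}}c_w\Pi_e(v,w)>0\}$ with real $c_w$ and $|{\cal W}|\leq L$. There are $2^{O(nL)}$ choices of ${\cal W}$. The positivity sets of a vector space of functions of dimension at most $L$ have VC dimension at most $L$. By Sauer's lemma there are at most $(1+(\lambda_X\lambda_A)^n)^L$ of them for each ${\cal W}$ \cite{Dudley}.

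{\em Property (b).} Among $M+1$ exchangeable non-negative numbers, at most one exceeds the sum of the others. The probability is thus at most $1/(M+1)$.

{\em Property (c).} For $v$ of positive probability given $u$, we can divide all the $\Sigma_k(v)$ by a common factor so that their terms become $P(w|u,v)/p_w$. Call $w$ typical for $(u,v)$ if it satisfies (\ref{dens}) and $\kappa'_u(w)=\kappa_u(v)$. By Markov's inequality, apart from accepted pairs $(u,v)$ of total probability $o(1)$, the typical $w$ carry at least half of $P(\cdot|u,v)$. Their contribution to $\Sigma_{\kappa_u(v)}(v)$ then has mean at least $1/2$, and variance at most
\[
\sum_{w\ {\rm typical}:\ p_w<1}\frac{P(w|u,v)^2}{p_w}\leq2^{-\gamma n}\ .
\]
So it exceeds $1/4$ with probability $1-o(1)$. On the other hand, $\sum_j\Sigma_{k_j}(v)$ has mean at most $M2^{-n_K}=o(1)$. It remains to check the cutoff. For uniform $k$, the mean number of values $w$ that appear is at most $(M+1)2^{n(J+2\gamma)-n_K}=o(L)$, so the cutoff applies with probability $o(1)$. This event depends only on $U$, $k$ and Eve's coins. By secrecy, it also has probability $o(1)$ for the real key. \hfill$\square$

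\bigskip\noindent{\em Proof of Theorem 2.} Let $\omega_s$ be the acceptance probability under ${\cal H}_s$. Then $\omega_n=1-o(1)$, because ${\cal H}_n$ reproduces $P^{\otimes n}$. For $s=0$, the event ``accept and $V\in G^0_{U,k}$'' has probability $\omega_0-o(1)$ with the real key and $o(1)$ with an ideal key. Secrecy therefore gives $\omega_0=o(1)$.

Take $s<s'$ with $(\lambda_X\lambda_A)^{s'-s}\leq2^{\gamma n/2}$. Eve now shares an extra box with Alice's device. After round $s$, the device enters its record $v$. Eve's input is a set $G$ of such records. The outputs $\xi,o\in\{\pm1\}$ are uniformly random subject to
\[
\xi\,o=\chi_G(v)\ ,
\]
where $\chi_G$ equals $+1$ on $G$ and $-1$ elsewhere. Each output alone is uniform, so the box is no-signalling. The device follows ${\cal H}_s$ if $\xi=-1$ and ${\cal H}_{s'}$ if $\xi=+1$. Condition (A) holds, and so does (B), since given $G$ and $o$ the sign $\xi$ is a function of the past.

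Given $u$ and a key $k$, Eve enters the union $G$ of $G^s_{u,k}$ and the set of restrictions to $s$ rounds of the records in $G^{s'}_{u,k}$. By (a), her box needs only $2^{O(nL)}\leq2^{2^{\mu n}}$ inputs for large $n$.

If $k$ is the real key, (c) shows that $V\in G$ on acceptance for both values of $\xi$, except with probability $o(1)$. Hence
\[
\av[\mathbf 1_{\rm accept}\,o]=\tfrac12(\omega_{s'}-\omega_s)+o(1)\ .
\]
If $k$ is ideal, (b) and a union bound over the continuations of $V$ give $\Pr\{V\in G\}\leq2^{-\gamma n}+2^{-\gamma n/2}$. Hence
\[
\av[\mathbf 1_{\rm accept}\,o]=-\tfrac12(\omega_{s'}-\omega_s)+o(1)\ .
\]
The two expectations differ by at most $2\Delta$, so $|\omega_{s'}-\omega_s|=o(1)$. A bounded number of such steps leads from $0$ to $n$. This contradicts $\omega_n-\omega_0\to1$. \hfill$\square$

\bigskip
The devices in this attack never communicate with each other. Since $\mu$ is arbitrary, no two-device protocol has a positive rate against an unrestricted no-signalling memory, even with perfect Popescu--Rohrlich (PR) boxes.

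For $\nu\geq1/\sqrt2$, the CHSH correlations of Section 4 are a mixture of a PR box, with weight $\sqrt2\,\nu-1$, and of the eight deterministic strategies with $I=2$, with equal weights. In each component, let Bob's key output be a copy of $A_0$ flipped with probability $Q$. In the PR component, let it be independent of $A_1$. This gives $J=\sqrt2\,\nu-1$. Together with (\ref{chshrates}), we obtain the following.

\bigskip\noindent{\bf Corollary.} For $\mu>0$, the best two-device key rate ${\cal C}(\mu)$ of these correlations against no-signalling adversaries with $N\leq2^{2^{\mu n}}$ satisfies
\[
\sqrt2\,\nu-1-h_2(Q)-\mu\ \leq\ {\cal C}(\mu)\ \leq\ \max\{0,\sqrt2\,\nu-1-\mu\}\ .
\]
In particular, ${\cal C}(\mu)=\max\{0,\sqrt2-1-\mu\}$ at $\nu=1$.

\bigskip
Theorem 2 concerns long keys. Our last result shows that, with noise and an unrestricted memory, hashing does not produce even one secret bit. We use the decomposition into noisy and noiseless rounds of Salwey and Wolf \cite{SW}, and add a stopped martingale.

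\bigskip\noindent{\bf Theorem 3.} Let $P=(1-\varepsilon)P'+\varepsilon P_0$, where $P'$ is no-signalling, Alice's output in $P'$ is a uniform bit for every input, and $P_0$ has independent uniform outputs. For every $n$ and every $\varphi:\{0,1\}^n\to\{\pm1\}$, there is an extension of $P^{\otimes n}$ with an outcome $o\in\{\pm1\}$ for Eve such that, for all inputs, $\varphi(A^n)$ is at total variation distance at least $\varepsilon/10$ from a uniform bit independent of $o$. The extension needs no communication between the devices.

\bigskip\noindent{\em Proof.} Let $S$ be the set of rounds that use $P_0$. The string $A^n$ is uniform and independent of $S$. Let $\varphi_i=\av[\varphi|A^i]$ and $d_i=\varphi_i-\varphi_{i-1}$, so that $|d_i|\leq1$. Let $T$ be the first $i$ at which $|\sum_{j\in S,\,j\leq i}d_j|>1$, or $n$ if there is none. Define
\[
M_i=\sum_{j\in S,\ j\leq\min\{i,T\}}d_j\ ,\qquad M=M_n\ ,\qquad|M|\leq2\ .
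\]
Let Eve's outcome be $o$ with probability $\frac12(1+oM/2)$. The marginal of Alice and Bob is $P^{\otimes n}$ for every $\varphi$, so one memory with input $\varphi$ serves for all functions. Given $S$, the outcome $o$ is uniform. Conditioning on it multiplies the probabilities by the final value of the non-negative martingale $1+oM_i/2$, which changes only in the rounds of $S$. Alice's device can realize this by tossing a biased coin in those rounds. The time-ordered no-signalling conditions of \cite{AT,SW} therefore hold.

The increments are orthogonal, and the event $i\in S$ is independent of $d_i$ and of the event $i\leq T$. Hence
\[
\av[\varphi M]=\av M^2=\varepsilon\,\av\sum_{i\leq T}d_i^2=\varepsilon\big({\rm Var}\,\varphi-\av(\varphi-\varphi_T)^2\big)\ .
\]
Moreover, $\av(\varphi-\varphi_T)^2\leq\Pr\{T<n\}\leq\av M^2$. It follows that $\av M^2\geq\frac\varepsilon2{\rm Var}\,\varphi$, and that $\av[o\varphi]=\frac12\av[\varphi M]\geq\frac\varepsilon4{\rm Var}\,\varphi$. The distance is at least $\frac12\max\{|\av\varphi|,\av[o\varphi]\}$. Either $|\av\varphi|\geq1/5$ or ${\rm Var}\,\varphi\geq24/25$, and both cases give the claim. \hfill$\square$

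\section{Conclusions}

Two reusable devices suffice for noise-tolerant key distribution against an adversary who keeps a quantum or supra-quantum memory indefinitely. The price is about $\log\log N$ bits of key, where $N$ is the number of measurements available to her. For no-signalling adversaries this cannot be improved in general, and the restriction cannot be dropped. Unlike in quantum theory, the memory assumption of \cite{PMLA} can be weakened greatly but not removed.

The protocol has two practical costs. The description of $F$ takes $O(n\log N)$ bits, which is polynomial only when Eve's delayed measurement has a description of polynomial length. Also, Bob decodes by searching through ${\cal L}$, and our proof does not cover an arbitrary fixed code. It would be useful to find an efficiently decodable version.

Two questions about optimality remain open. With noise, the bounds in the Corollary differ by up to $h_2(Q)$, a gap that is already present for adversaries with no memory. And Theorems 2 and 3 do not exclude a noise-tolerant interactive protocol that produces a key of sublinear length against an unrestricted no-signalling adversary.

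\section*{Appendix}

We derive the CHSH entropy bounds. Let $u=\langle A_0\rangle^2$. For $I\geq2$, it is known \cite{RND,MPA} that $u\leq2-I^2/4$ for quantum behaviours, and that $\sqrt u\leq2-I/2$ for no-signalling behaviours. The entropy of Alice's output is
\[
g(u)=h_2\!\left(\frac{1+\sqrt u}{2}\right)=1-\sum_{k\geq1}c_ku^k\ ,\qquad c_k=\frac{1}{2k(2k-1)\ln2}\ .
\]
The $c_k$ are positive and sum to 1, and $c_1<3/4$. So $g$ is concave, and
\[
g(u)\geq1-\tfrac34u-\tfrac14u^2=(1-u)(1+u/4)\ .
\]
In the no-signalling case this gives $g(u)\geq1-\sqrt u\geq f_{\rm NS}(I)$. In the quantum case $I\leq2\sqrt{2-u}$, so
\[
f_{\rm QM}(I)\leq\frac{\sqrt{2-u}-1}{\sqrt2-1}=(1-u)\,\frac{1+\sqrt2}{1+\sqrt{2-u}}\leq(1-u)(1+u/4)\ .
\]
The last step holds because the fraction is convex in $u$, equals 1 at $u=0$, and is less than $5/4$ at $u=1$. For $I<2$ both functions are negative. This proves (\ref{fchsh}). The corresponding entropy against unrestricted quantum adversaries is $1-g(I^2/4-1)$ \cite{acinprl,EAT}. It is strictly convex and agrees with $f_{\rm QM}$ at $I=2$ and $I=2\sqrt2$, so it is strictly smaller in between.

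Now let Alice flip her bit with probability $p$, as in \cite{AMP,WAP}, and put $b=(1-2p)^2$. By concavity,
\[
H(R|X=0)=g(bu)\geq1-u\,(1-g(b))\ .
\]
We can thus take $f(I)=1-\bar u(I)(1-g(b))$. Here $\bar u(I)=1$ for $I\leq2$, and otherwise $\bar u(I)=2-I^2/4$ in the quantum case and $\bar u(I)=2-I/2$ in the no-signalling case. The honest devices have $H(R|B)=g(b\nu^2)$. At $\mu=0$ the rate (\ref{rate}) is therefore
\[
c_1b\,\big(\nu^2-\bar u(2\sqrt2\,\nu)\big)+O(b^2)\ .
\]
For small $b$ it is positive when $\nu^2>2/3$ in the quantum case, and when $\nu^2+\sqrt2\,\nu>2$ in the no-signalling case.

\end{document}
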